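\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ZZ}{\mathscr{Z}}

\begin{document}

\title[Unramified Rankin-Selberg integrals]{Unramified Rankin-Selberg integrals and the Bump-Hoffstein identity for coverings of the general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
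\subjclass[2020]{Primary 11F70; Secondary 22E50}
\keywords{Brylinski-Deligne covering groups, Whittaker functions, Rankin-Selberg integrals, Bump-Hoffstein conjecture, Cauchy identity}

\begin{abstract}
We evaluate the Rankin-Selberg integral of the spherical Whittaker functions of two arbitrary generic unramified representations of Brylinski-Deligne coverings of $\GL_r$ and $\GL_R$, and we determine its exact denominator and degree. This yields Gao's generalized Bump-Hoffstein conjecture, its converse, and a converse to the identity of Suzuki and Ginzburg.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For linear groups, the Rankin-Selberg integral $\ZZ(s,W,W')$ of spherical Whittaker functions on $\GL_r$ and $\GL_R$ is evaluated by the Cauchy identity, and the answer is the tensor product $L$-factor. On an $n$-fold covering group an unramified representation usually has many spherical Whittaker functions, and the integral depends on which ones are used. Bump and Hoffstein \cite{BH} found a situation where this dependence is as mild as possible. For Kazhdan-Patterson coverings with $r<R=n$, and with $W'$ belonging to a theta representation, they conjectured that
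\begin{equation}\label{BH}
\ZZ(s,W,W')=\Lambda(s)\cdot W(1)\cdot \overline{W'(1)},
\end{equation}
where $\Lambda(s)$ is an $L$-factor independent of the choice of Whittaker functions. An identity of this shape makes the corresponding global integral Eulerian, see \cite{BF}.

Suzuki \cite{Suz1} proved the conjecture when $W$ also belongs to a theta representation. Bump and Friedberg \cite{BF} reduced the general case to a statement on generating functions, which Ginzburg \cite{Gin1} proved. Suzuki \cite{Suz2} proposed an extension in which the theta representation is replaced by one induced from several theta representations of $\wt{\GL}_n$. Ginzburg \cite{Gin2} proved this as well, using Whittaker values computed by Kaplan \cite{Ka1} and Cai \cite{Cai}. Related integrals for Savin coverings are studied in \cite[\S 3]{Ka2}.

For general Brylinski-Deligne coverings, Gao \cite{Ga} introduced the notion of a fundamental pair. He conjectured (\ref{BH}) for such pairs under a further divisibility condition, and proved it for theta representations and for $r=2$. He also asked for the most general setting in which such an identity holds, and expected that for theta representations it holds only for fundamental pairs.

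In all of these results one of the two representations is very special. Here we allow both to be arbitrary. Let $\pi$ and $\Pi$ be irreducible generic unramified representations of $\wt{\GL}_r$ and $\wt{\GL}_R$ with $r\le R$, and let $m$ be the integer denoted by $n_\alpha$ in \cite{Ga}. Split the Satake parameter of $\pi$ into strings $\alpha,q^{-1}\alpha,\dots,q^{1-a}\alpha$, always removing a longest one first. Do the same for $\Pi$, with heads $\beta$ and lengths $b$. All lengths are at most $m$. Suppose for this introduction that $n|\bq m$ in the notation of \S\ref{S:cov}, as is the case for Kazhdan-Patterson and Savin coverings and for fundamental pairs. We prove the following.
\begin{enumerate}
\item[$\bullet$] For all spherical Whittaker functions $W$ of $\pi$ and $W'$ of $\Pi$,
$$\ZZ(s,W,W')=P_{W,W'}(q^{-s})\cdot\prod_{(\alpha,a),\,(\beta,b)}\ \prod_{j=0}^{\min(a,b)-1}\big(1-\alpha\overline{\beta}\,q^{-j-ms}\big)^{-1},$$
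where $P_{W,W'}$ is a polynomial with constant term $W(1)\overline{W'(1)}$ and of degree at most
$$D=\sum_{(\alpha,a),\,(\beta,b)}\min(a,b)\cdot\big(m-\max(a,b)\big).$$
\item[$\bullet$] Both bounds are sharp for every pair $(\pi,\Pi)$. The degree $D$ is attained, and no smaller polynomial in $q^{-ms}$ is a common denominator.
\item[$\bullet$] Hence (\ref{BH}) holds for all $W,W'$, with $\Lambda$ a function of $q^{-ms}$, if and only if all strings of $\pi$ or all strings of $\Pi$ have length $m$.
\end{enumerate}
Thus the conjectures of Bump-Hoffstein, Suzuki and Gao are instances of the case $D=0$. For Kazhdan-Patterson coverings with $r<R$ and all strings of $\Pi$ of length $m$, we recover Ginzburg's theorem by a different proof. The main new content is the evaluation for general pairs, the sharpness, and the converses.

In \S 2 we describe the spherical Whittaker functions of an unramified representation. We use the $q$-wedge relations of Kashiwara, Miwa and Stern \cite{KMS}. Their connection with metaplectic Whittaker functions is due to Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG1}, and so are the Demazure recurrences in the proof of Proposition \ref{P:str}, see \cite{BBBG2}. We derive what we need from the Casselman-Shalika formula.

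In \S 3 we prove a Cauchy identity which expresses every unramified integral through finitely many explicit products (Theorem \ref{T:formula}). When all indices lie in one residue class modulo $m$, it is the Cauchy identity of \cite[Corollary F]{BBBG2}. When they lie in distinct classes, our kernel is the Hall-Littlewood limit of the kernel of Mimachi and Noumi \cite{MN}.

In \S 4 we determine the denominator and the degree, with no condition on the parameters of the covering. The main result is Theorem \ref{T:main}.

In \S 5 we deduce the criterion for (\ref{BH}) and Gao's conjecture without its divisibility condition. We also confirm his expectation on fundamental pairs. The last section contains examples.

As in \cite{Ga}, the field is assumed to contain the $2n$-th roots of unity and to have residue characteristic prime to $2n$, and only spherical vectors are considered.

\section{Covering groups and their Whittaker functions}

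\subsection{The coverings}\label{S:cov}
Let $F$ be a finite extension of $\mathbf{Q}_p$ with ring of integers $O$, uniformizer $\varpi$ and residue field of size $q$. Put $v=q^{-1}$. Assume that $p\nmid 2n$ and that $F$ contains the $2n$-th roots of unity. Fix an additive character $\psi$ of conductor $O$.

Fix $\p,\bq\in\Z$. Let $\wt{\GL}_r$ be the $n$-fold covering of $\GL_r(F)$ attached by \cite{BD} to the form on $Y=\Z^r$ with $B(e_i,e_i)=2\p$ and $B(e_i,e_j)=\bq$ for $i\ne j$. We use the conventions of \cite[\S 2]{Ga}. In particular $K=\GL_r(O)$ is split, and $y(\varpi)$ has a lift $\s_y$ with $\s_y\s_{y'}=\s_{y+y'}$. Put
$$Q=2\p-\bq,\qquad m=\frac{n}{\gcd(n,Q)},\qquad n_0=\frac{n}{\gcd(n,Q,\bq)}.$$
Then $m|n_0$, and $n_0=m$ if and only if $n|\bq m$. By \cite[Proposition 2.7]{Ga}, a pair $(\wt{\GL}_r,\wt{\GL}_R)$ with $r<R$ is \emph{fundamental} if and only if $R=m=n_0$.

Write $|y|=\sum y_i$ and
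$$Y_{Q,n}=\{y\in Y:\ Qy_i+\bq|y|\in n\Z\text{ for all }i\}.$$
Since $n_0$ is the least common multiple of $m$ and $n/\gcd(n,\bq)$, we have
\begin{equation}\label{Y0}
Y_0:=Y_{Q,n}\cap mY=\{y\in Y_{Q,n}:\ |y|\in n_0\Z\}=\{y\in mY:\ |y|\in n_0\Z\}.
\end{equation}
The Gauss sum $g(j)=\int_{O^\times}(u,\varpi)_n^{jQ}\,\psi(-u/\varpi)\,du$ depends only on $j$ modulo $m$, and
$$g(0)=-v,\qquad \overline{g(j)}=g(-j),\qquad g(j)g(-j)=v\ \text{ if } m\nmid j.$$

\subsection{Unramified representations}\label{S:unr}
An irreducible genuine unramified representation $\pi$ embeds in an unramified principal series $I(\chi)$, with $\chi$ determined up to the Weyl group (cf. \cite{Mc1}). We regard $\chi$ as a character of $Y_{Q,n}$. For a character $\xi$ of $Y$, we call $x=(\xi(me_1),\dots,\xi(me_r))$ its \emph{parameter}. If $\xi$ extends $\chi$, we also call $x$ a parameter of $\pi$. By (\ref{Y0}), the parameters of the extensions of $\chi$ are exactly the $\zeta x$ with $\zeta^{n_0/m}=1$.

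If $|x_i|<|x_{i+1}|$, the intertwining operator for the simple reflection $s_i$ converges and is nonzero on the spherical vector, so it is injective on $\pi$. We therefore always arrange that
\begin{equation}\label{sorted}
|x_1|\ge|x_2|\ge\dots\ge|x_r|.
\end{equation}
Let $\cW(\pi)$ be the space of Whittaker functions of the spherical vector of $\pi$. By exactness of the twisted Jacquet functor, it equals the corresponding space for $I(\chi)$.

The \emph{string} $(\alpha,a)$ is the sequence $\alpha,v\alpha,\dots,v^{a-1}\alpha$. Two strings are \emph{linked} if their union is a string and neither contains the other. The multiset $x$ is uniquely a union of pairwise unlinked strings, obtained by repeatedly removing a longest string. These are the strings of $x$, or of $\pi$. A theta representation has a single string. A \emph{shuffle} is an ordering of the members of all the strings which preserves the order within each string. By (\ref{sorted}), $x$ itself is a shuffle.

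\subsection{The wedge relations}
Let $V$ have basis $u_k$, $k\in\Z$. For $k\in\Z^r$ write $u_k=u_{k_1}\cdots u_{k_r}\in V^{\otimes r}$. The ring $\cA=\C[z_1^{\pm1},\dots,z_r^{\pm1}]$ acts on $V^{\otimes r}$, with $z_i$ raising the $i$-th index by $m$. The $u_\ba$ with $\ba\in\{0,\dots,m-1\}^r$ form an $\cA$-basis. The \emph{colour} of an integer is its residue in $\{0,\dots,m-1\}$. The \emph{content} $\mu=(\mu_0,\dots,\mu_{m-1})$ of $k$ counts the entries of each colour. We write $\epsilon_c$ for the content of a single integer of colour $c$.

Let $\equiv$ denote congruence modulo the two-sided ideal of the tensor algebra generated by
\begin{equation}\label{rel}
\phi\cdot u_au_a,\qquad \phi\cdot\big(u_au_b-g(b-a)u_bu_a\big)\quad(a<b<a+m),
\end{equation}
where $\phi$ is any symmetric Laurent polynomial in $z_1,z_2$. The ideal is graded by content and by the sum of the indices. A congruence among some consecutive factors may be multiplied by any Laurent polynomial which is symmetric in the variables of those factors.

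\begin{lm}\label{L:str}
{\rm (i)} Let $a<b$. Put $\kappa=g(b-a)$ if $m\nmid b-a$, and $\kappa=-1$ otherwise. Then $u_au_b-\kappa u_bu_a$ is congruent to a combination of monomials whose indices lie strictly between $a$ and $b$.

{\rm (ii)} A monomial with indices in an interval is congruent to a combination of strictly decreasing monomials of the same content with indices in that interval. In particular, it is congruent to $0$ if it has more indices of some colour than the interval contains.
\end{lm}
\begin{proof}
For $b-a<m$, (i) is a defining relation. For $b-a=m$ it is $(z_1+z_2)u_au_a\equiv0$. For $b-a>m$, multiply the congruence for $(a,b-m)$ by $z_1+z_2$. Part (ii) follows by induction on the sum of the squares of the indices, and then on the number of increasing pairs.
\end{proof}

\subsection{The Casselman-Shalika formula}
Define
$$\tau_iu_k=(1-v)\frac{(z_{i+1}/z_i)^{1+\lfloor (k_i-k_{i+1})/m\rfloor}}{1-z_{i+1}/z_i}\,u_k+g(k_i-k_{i+1})\,u_{s_ik},\qquad
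\sigma_i=\frac{z_i-z_{i+1}}{z_i-vz_{i+1}}\,\tau_i.$$
One has $\tau_i(\phi u)=s_i(\phi)\tau_i(u)$ for $\phi\in\cA$, so we may allow rational functions of $z$ as coefficients. Identify $\s_y$ with $u_{y-(r,\dots,2,1)}$. Then $\tau_i$ is the local coefficient matrix of \cite[Theorem 3.2]{Ga}, and $\sigma_i$ is the matrix of the normalized intertwining operator. Hence the $\sigma_i$ define an action $w\mapsto\sigma_w$ of $S_r$; it is a form of the Chinta-Gunnells action \cite{CG}. Put
$$G=\prod_{i<j}\frac{z_j-vz_i}{z_j-z_i},\qquad \bW(u)=\sum_{w\in S_r}\sigma_w(G\cdot u^{\rm rev})=\sum_\ba\bW_\ba(u)\,u_\ba,$$
where $u^{\rm rev}$ is $u$ with its tensor factors reversed. Through the identification above, a character $\xi$ of $Y$ is a linear form on $V^{\otimes r}$. For $\lambda\in Y$ put
$$k(\lambda)=(\lambda_1-1,\dots,\lambda_r-r).$$
We quote the following from \cite[\S 3.1, Theorem 3.2, Proposition 3.3]{Ga}. It rests on \cite{KP}, \cite{CO} and \cite{Mc2}.

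\begin{thm}\label{T:CS}
The Whittaker functionals of $I(\chi)$ have a basis indexed by the extensions $\xi$ of $\chi$ to $Y$. It consists of Jacquet integrals, which are holomorphic in $\xi$. The associated spherical Whittaker function $W_\xi$ vanishes at $\s_\lambda$ unless $\lambda$ is dominant. For dominant $\lambda$ and $\xi$ in general position,
\begin{equation}\label{CS}
W_\xi(\s_\lambda)=\delta_B^{1/2}(\s_\lambda)\cdot\xi\big(\bW(u_{k(\lambda)})\big).
\end{equation}
\end{thm}

\begin{lm}
If $u\equiv0$, then $\bW(u)=0$. Moreover $\bW_\ba(V^{\otimes r})\subseteq\cA$, and (\ref{CS}) holds for every $\xi$.
\end{lm}
\begin{proof}
Let $G_i$ be the factor of $G$ for the pair $(i,i+1)$. Then $G/G_i$ is $s_i$-invariant and $(1+\sigma_i)G_i=G_i+\tau_i$. This operator commutes with $s_i$-invariant functions. On the factors $i,i+1$ it kills $u_au_a$, and for $a<b<a+m$ it acts by
$$u_au_b\mapsto u_au_b+g(a-b)u_bu_a,\qquad u_bu_a\mapsto g(b-a)u_au_b+vu_bu_a.$$
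So it kills the reversals of the elements (\ref{rel}), which proves the first claim. For strictly decreasing $k$, the rational function $\bW_\ba(u_k)$ is holomorphic on $(\C^\times)^r$ by Theorem \ref{T:CS}, and so lies in $\cA$. The rest follows from Lemma \ref{L:str} and continuity.
\end{proof}

Let $\cW(x)$ be the span of the $W_\xi$ with parameter $x$. We identify $W\in\cW(x)$ with the linear form $f$ on $V^{\otimes r}$ which respects $\equiv$ and satisfies $W(\s_\lambda)=\delta_B^{1/2}(\s_\lambda)f(u_{k(\lambda)})$ for dominant $\lambda$. By Fourier inversion on $Y/mY$, the space $\cW(x)$ is spanned by the forms $u\mapsto\bW_\ba(u)(x)$.

Write $W^\zeta(h)=\zeta^{{\rm val}(\det h)}W(h)$. This twist multiplies $\xi$ by $y\mapsto\zeta^{|y|}$. If $x$ is a parameter of $\pi$, then
\begin{equation}\label{twist}
\sum_{\zeta^{n_0}=1}\cW(\pi)^\zeta=\sum_{\zeta^{n_0/m}=1}\cW(\zeta x).
\end{equation}
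Indeed, by (\ref{Y0}), both sides are spanned by the $W_\xi$ with $\xi=\chi$ on $Y_0$.

\subsection{The space $\cW(x)$}
Consider the Demazure-Lusztig operators
\begin{equation}\label{DL}
\sT_i\phi=\phi+\frac{z_{i+1}-vz_i}{z_{i+1}-z_i}\,(s_i\phi-\phi).
\end{equation}
They satisfy the braid relations and $(\sT_i-1)(\sT_i+v)=0$. The $q\sT_i$ and the multiplications by $\cA$ give the polynomial representation of the Iwahori-Hecke algebra of the linear group $\GL_r(F)$, with spherical vector $1$.

For a set $Z$ of consecutive variables put
$$\Delta(Z)=\prod_{i<j}(z_j-vz_i),\qquad \delta(Z)=\prod_{i<j}(z_j-z_i),\qquad A_Z\phi=\Delta(Z)\sum_{w\in S(Z)}w\big(\phi/\delta(Z)\big),$$
with the products taken over $Z$. Then
\begin{equation}\label{anti}
A_Z=\sum_{w\in S(Z)}(-1)^{l(w)}\sT_w.
\end{equation}
Indeed, the right side kills $s_i$-invariant functions for each $s_i\in S(Z)$. So it is a rational multiple of $\sum(-1)^{l(w)}w$, and one compares the coefficients of the longest element.

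Let $M_x$ be the span of the linear forms $\phi\mapsto(\sT_w\phi)(x)$ on $\cA$, for $w\in S_r$. It is stable under composition with the $\sT_i$. By the Bernstein relation it is also stable under composition with multiplication by $\cA$. Symmetric Laurent polynomials act on it by their values at $x$.

\begin{prop}\label{P:str}
Let $\ba$ be a weakly monotone word of colours. Cut the variables into the blocks on which $\ba$ is constant, and let $\Delta_\ba$ and $A_\ba$ be the products of $\Delta(Z)$ and of $A_Z$ over the blocks.
\begin{enumerate}
\item[(i)] The forms $u\mapsto\bW_{w\ba}(u)(x)$, $w\in S_r$, span the space $\{\ell\circ\bW_\ba:\ \ell\in M_x\}$.
\item[(ii)] $\bW_\ba(V^{\otimes r})\subseteq\Delta_\ba\cA$, and $\bW_\ba(u_k)=0$ unless $k$ and $\ba$ have the same content.
\item[(iii)] $\bW_\ba(\phi u_\ba)=\kappa_\ba A_\ba\phi$ for all $\phi\in\cA$, with a constant $\kappa_\ba\ne0$.
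\end{enumerate}
\end{prop}
\begin{proof}
Compare coefficients in $\sigma_i\bW=\bW$. For any word $\mathbf{b}$ of colours, this gives
$$\sT_i\bW_{s_i\mathbf{b}}=g(b_i-b_{i+1})\bW_{\mathbf{b}}\quad\text{if }b_i<b_{i+1}.$$
If $b_i=b_{i+1}$, it shows that $\bW_{\mathbf{b}}/(z_{i+1}-vz_i)$ is $s_i$-invariant, so that $\sT_i\bW_{\mathbf{b}}=-v\bW_{\mathbf{b}}$. Hence the $\bW_{w\ba}$ and the $\sT_w\bW_\ba$ have the same span, which is (i).

Let $S_\ba$ be the stabilizer of $\ba$, with longest element $w_\ba$. We have just seen that $\bW_\ba(u)/\Delta_\ba$ is $S_\ba$-invariant. Its denominator divides the coprime polynomials $\Delta_\ba$ and $w_\ba\Delta_\ba$. Since the $\sigma_i$ preserve content, (ii) follows.

For (iii), note that $\sigma_wu_{\mathbf{b}}$ is a combination of the $u_{w'\mathbf{b}}$ with $w'\le w$ in the Bruhat order. Let $w_0$ be the longest element of $S_r$. The elements carrying $w_0\ba$ to $\ba$ form the coset $S_\ba w_0$. This coset is upward closed and has minimal element $w^*=w_\ba w_0$. So only the terms $w\in S_\ba w^*$ contribute to $\bW_\ba(\phi u_\ba)$.

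In the term $w^*$ one must transpose two letters at every step of a reduced expression. This produces a product of Gauss sums, and a factor $(z_i-z_j)/(z_i-vz_j)$ for each pair $i<j$ in different blocks. These factors cancel the corresponding factors of $w^*G$. Thus the coefficient of $u_\ba$ in this term is a nonzero constant times $\Delta_\ba\cdot w_\ba(\phi)/\prod_Z\delta(Z)$. Finally, for $w\in S_\ba$, the operator $\sigma_w$ acts on the coefficient of $u_\ba$ by $\Delta_\ba\circ w\circ\Delta_\ba^{-1}$, and brings in no other coefficient. Summing over $S_\ba$ gives (iii).
\end{proof}

We need two facts on $M_x$, for $x$ satisfying (\ref{sorted}). Replace the heads of the strings by independent indeterminates, and call the resulting shuffles \emph{formal}.

\begin{lm}\label{L:shuffle}
{\rm (i)} Let $\phi$ be a Laurent polynomial in $z$ and the indeterminate heads. If it vanishes at all formal shuffles, then its specialization to the actual heads is killed by $M_x$. The same holds for two sets of variables and the tensor product of two such spaces.

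{\rm (ii)} Evaluation at any shuffle belongs to $M_x$.
\end{lm}
\begin{proof}
At a formal shuffle $z_i\neq z_{i+1}$. Moreover, either $z_{i+1}=vz_i$, or exchanging these two entries gives another formal shuffle. By (\ref{DL}), every $\sT_w\phi$ therefore vanishes at all formal shuffles. Since $x$ is a specialization of one of them, (i) follows. The argument for two sets of variables is identical.

Let $\mathfrak{a}\subset\cA$ be the annihilator of $M_x$. Then $\cA/\mathfrak{a}$ is a nonzero finite-dimensional module over the Iwahori-Hecke algebra of $\GL_r(F)$. It is generated by a spherical vector and has central character $x$. So it maps onto the irreducible spherical module with that central character. By (\ref{DL}), a string is the $\cA$-weight of a one-dimensional spherical module. By Zelevinsky \cite[Theorem 4.2]{Ze}, the module induced from such characters is irreducible when the strings are pairwise unlinked. It is spherical, and its $\cA$-weights are the shuffles. Hence $\mathfrak{a}$ vanishes at every shuffle, which is (ii).
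\end{proof}

\begin{cor}\label{C:gen}
If $\pi$ is generic, then all its strings have length at most $m$.
\end{cor}
\begin{proof}
Suppose that some string is longer. In every formal shuffle, two consecutive members of this string lie in one block of $\ba$, so $\Delta_\ba$ vanishes there. Proposition \ref{P:str} and Lemma \ref{L:shuffle} give $\cW(x)=0$ for every parameter $x$ of $\pi$. By (\ref{twist}), $\cW(\pi)=0$.
\end{proof}

\section{A Cauchy identity}

Let $V'$ be a second copy of $V$, with basis $u'_k$ and variables $z'_j$, and with $g$ replaced by $\overline{g}$ in (\ref{rel}). Rational functions of the products $z_iz'_j$ are expanded as power series, and congruences are understood degree by degree. For sets of variables write
$$H(Z,Z')=\prod_{z\in Z,\ z'\in Z'}(1-zz').$$

Let $\mu$ and $\nu$ be contents of sizes $r$ and $R$. Cut $z_1,\dots,z_r$ into consecutive blocks $Z_0,\dots,Z_{m-1}$ with $|Z_c|=\mu_c$. Cut $z'_1,\dots,z'_R$ into consecutive blocks in the opposite order $Z'_{m-1},\dots,Z'_0$, with $|Z'_c|=\nu_c$. Define
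\begin{equation}\label{kernel}
C_{\mu,\nu}(z,z')=\frac{\prod_{c<c'}H(vZ_c,Z'_{c'})}{\prod_{c\le c'}H(Z_c,Z'_{c'})},\qquad
\Delta_\mu=\prod_c\Delta(Z_c),\qquad \Delta'_\nu=\prod_c\Delta(Z'_c).
\end{equation}
Put $B_l(a)=u_{a+(l-1)m}\cdots u_{a+m}u_a$. For $j\in\Z$, let $a_c$ be the integer of colour $c$ in $[j,j+m)$, and put
$$\omega_\mu(j)=B_{\mu_0}(a_0)\cdots B_{\mu_{m-1}}(a_{m-1}),\qquad
\omega'_\nu(j)=B'_{\nu_{m-1}}(a_{m-1})\cdots B'_{\nu_0}(a_0).$$

\subsection{Moving a factor across a block}

\begin{lm}\label{L:move}
Let $j<a<j+m$, and let $Z'$ be a set of at most $l$ auxiliary variables. Then
$$\frac{1}{H(Z,Z')}\,B_l(a)\,u_j\equiv g(a-j)^{-l}\cdot\frac{H(vz_*,Z')}{H(z_*,Z')}\cdot\frac{1}{H(Z,Z')}\,u_j\,B_l(a).$$
On each side $Z$ denotes the variables of $B_l(a)$, and $z_*$ the variable of $u_j$.
\end{lm}
\begin{proof}
We first show that
$$u_jB_l(a)\equiv g(a-j)^lB_l(a)u_j,\qquad B_l(a)u_{j+lm}\equiv g(j-a)^lu_{j+lm}B_l(a).$$
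For the first congruence, apply Lemma \ref{L:str}(i) to the first two factors. Each error term has $l$ indices of the colour of $a$, and all its indices lie in the open interval $(j,a+(l-1)m)$. This interval contains only $l-1$ integers of that colour, so the error terms vanish. Now use induction on $l$. For the second congruence, argue in the same way with the last two factors and the interval $(a,j+lm)$.

For $0\le i\le l$ write $B_l(a)=B_{l-i}(a+im)B_i(a)$. The two congruences give
$$B_l(a)u_{j+im}\equiv g(a-j)^{-l}\,v^i\,u_{j+im}B_l(a).$$
Since $H(z_*,Z')$ has degree at most $l$ in $z_*$, we obtain
$$H(z_*,Z')\,B_l(a)u_j\equiv g(a-j)^{-l}H(vz_*,Z')\,u_jB_l(a).$$
Divide by $H(Z\cup\{z_*\},Z')$, which is symmetric in all $l+1$ variables.
\end{proof}

\subsection{The identity}

\begin{prop}\label{P:cauchy}
Let $j\in\Z$ and $N\ge0$. Let $\nu$ be the sum of $\mu$ and the content of $(j-1,\dots,j-N)$. Then
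$$\sum_{\substack{k_1>\dots>k_r\ge j\\ k\text{ of content }\mu}}u_k\otimes u'_ku'_{j-1}\cdots u'_{j-N}\ \equiv\ \gamma\cdot C_{\mu,\nu}\cdot\omega_\mu(j)\otimes\omega'_\nu(j-N)$$
with a constant $\gamma\ne0$. For $N=0$ this constant is $\gamma(\mu)=\prod_{c<c'}g(c'-c)^{-\mu_c\mu_{c'}}$. Passing from $N$ to $N+1$ multiplies it by $\prod_{c'<c}g(c-c')^{-\nu_{c'}}$, where $c$ is the colour of $j-N-1$.
\end{prop}
\begin{proof}
First let $N=0$. Denote the left side by $\Omega_j(\mu)$ and the right side by $\Xi_j(\mu)$.

Suppose that only one colour occurs, represented by $a\in[j,j+m)$. By (\ref{rel}), the class of $\phi\,u_a\cdots u_a$ depends only on the antisymmetrization of $\phi$. With $\rho=(r-1,\dots,0)$, we may thus replace $s_\lambda(z)z^\rho$ by $z^{\lambda+\rho}$, where $s_\lambda$ is the Schur polynomial. The claim is then the classical identity $H(z,z')^{-1}=\sum_\lambda s_\lambda(z)s_\lambda(z')$.

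In general, let $c$ be the colour of $j$. Clearly
\begin{equation}\label{rec}
\Omega_j(\mu)=\Omega_{j+1}(\mu)+\Omega_{j+1}(\mu-\epsilon_c)\cdot(u_j\otimes u'_j),
\end{equation}
where the last term is absent if $\mu_c=0$. We show that $\Xi$ satisfies the same recursion up to congruence. For $\mu_c=0$ this is immediate, so let $\mu_c>0$.

In $\Xi_{j+1}(\mu-\epsilon_c)\cdot(u_j\otimes u'_j)$, move $u_j$ to the left across the blocks $c'=m-1,\dots,c+1$ by Lemma \ref{L:move}, with $Z'=Z'_{c'}$. On reaching block $c'$, the variable $z_*$ has acquired the factor
$$\prod_{c''>c'}H(vz_*,Z'_{c''})/H(z_*,Z'_{c''}).$$
So the coefficient, apart from $H(Z_{c'},Z'_{c'})^{-1}$, is symmetric in $Z_{c'}\cup\{z_*\}$, and the lemma applies. In the same way move $u'_j$ across the blocks $0,\dots,c-1$. The constants produced multiply to
$$\prod_{c'>c}g(c'-c)^{-\mu_{c'}}\prod_{c'<c}g(c-c')^{-\mu_{c'}}=\gamma(\mu)/\gamma(\mu-\epsilon_c).$$

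The three terms of the desired recursion now have the common factor $\gamma(\mu)C_{\mu,\mu}H(Z_c,Z'_c)$, which is symmetric in $Z_c$ and in $Z'_c$. They also agree outside the blocks of colour $c$. Inside those blocks, what remains is the recursion for the content $\mu_c\epsilon_c$. This holds by the one-colour case and (\ref{rec}).

By induction on $r$, it follows that $\Xi_j(\mu)-\Omega_j(\mu)\equiv\Xi_{j+1}(\mu)-\Omega_{j+1}(\mu)$ for all $j$. Each monomial in $\Xi_j(\mu)-\Omega_j(\mu)$ has all its indices at least $j$. Letting $j\to\infty$, we see that every homogeneous component is congruent to $0$. This settles $N=0$.

To pass from $N$ to $N+1$, append $u'_i$, where $i=j-N-1$ has colour $c$. Move it across the blocks $0,\dots,c-1$ as before. This is allowed because $\mu_{c'}\le\nu_{c'}$ for all $c'$. We obtain the stated constant, and all of $C_{\mu,\nu+\epsilon_c}$ except for the factor $H(Z_c,z'_*)^{-1}$. Since $\mu_c\le\nu_c$, we have
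$$H(Z_c,z'_*)\,B'_{\nu_c}(i+m)u'_i\equiv B'_{\nu_c}(i+m)u'_i,$$
because each nonconstant term of $H$ gives a one-colour monomial with a repeated index. Multiplying this congruence by $C_{\mu,\nu+\epsilon_c}$ supplies the missing factor.
\end{proof}

\subsection{The Rankin-Selberg integral}
Let $1\le r\le R$. Let $W$ and $W'$ be spherical Whittaker functions on $\wt{\GL}_r$ and $\wt{\GL}_R$, for the same $\p,\bq,n$. With $\wt{\GL}_r$ embedded in the upper left corner, put
$$\ZZ(s,W,W')=\int_{U_r\backslash\GL_r(F)}W(h)\,\overline{W'(h)}\,|\det h|^{s-\frac{R-r}{2}}\,dh.$$
For $r=R$ we restrict, as usual, to those $h$ whose last row lies in $O^r$. Put $t=q^{-s}$.

Suppose that $W\in\cW(x)$ corresponds to the form $f$, and that $W'\in\cW(x')$. Let $f'$ be the linear form on $V'^{\otimes R}$ whose values on monomials are the complex conjugates of those of the form of $W'$. The Iwasawa decomposition gives
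\begin{equation}\label{sum}
\ZZ(s,W,W')=\sum_{\lambda_1\ge\dots\ge\lambda_r\ge0}f(u_{k(\lambda)})\cdot f'(u'_{k(\lambda)}u'_{-r-1}\cdots u'_{-R})\cdot t^{|\lambda|}.
\end{equation}

Write $\omega_\mu=\omega_\mu(-r)$ and $\omega'_\nu=\omega'_\nu(-R)$. Let $\ba$ be the increasing word of content $\mu$. Then $\omega_\mu$ is $u_\ba$ multiplied by the monomial $z^\rho$ of each block and by a monomial symmetric in each block. Proposition \ref{P:str} therefore provides $\ell_\mu\in M_x$, and likewise $\ell'_\nu\in M_{\overline{x'}}$, such that
\begin{equation}\label{ell}
f(\phi\,\omega_\mu)=\ell_\mu(\Delta_\mu\phi),\qquad f'(\phi'\omega'_\nu)=\ell'_\nu(\Delta'_\nu\phi')
\end{equation}
whenever $\phi$ and $\phi'$ are symmetric in each block. By the same proposition, \emph{all} families $(\ell_\mu)$ and $(\ell'_\nu)$ arise from some $W$ and $W'$.

For $\ell\in M_x$ and $\ell'\in M_{\overline{x'}}$, define
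$$J_{\mu,\nu}(\ell,\ell';X)=(\ell\otimes\ell')\big(\Delta_\mu\,\Delta'_\nu\,C_{\mu,\nu}(Xz,z')\big).$$
This power series in $X$ is a rational function, since the symmetric polynomial $H(Xz,z')$ clears its denominator. Let $d^0$ be the content of $(-r-1,\dots,-R)$. Let $\|\mu\|\ge0$ be the sum of the indices of $\omega_\mu$ plus $r(r+1)/2$.

\begin{thm}\label{T:formula}
Let $W\in\cW(x)$ and $W'\in\cW(x')$, with $\ell_\mu$ and $\ell'_\nu$ as in (\ref{ell}). Then
$$\ZZ(s,W,W')=\sum_{\mu}\gamma_\mu\cdot t^{\|\mu\|}\cdot J_{\mu,\mu+d^0}(\ell_\mu,\ell'_{\mu+d^0};t^m).$$
The sum is over the contents of size $r$, and $\gamma_\mu\neq0$ is the constant of Proposition \ref{P:cauchy} for $j=-r$ and $N=R-r$.
\end{thm}
\begin{proof}
Apply $f\otimes f'$ to Proposition \ref{P:cauchy}, degree by degree, and compare with (\ref{sum}).
\end{proof}

\section{The denominator and the degree}

Let $\pi$ and $\Pi$ be irreducible generic unramified genuine representations of $\wt{\GL}_r$ and $\wt{\GL}_R$. Let $x$ and $x'$ be parameters of them, with strings $(\alpha,a)$ and $(\beta,b)$ respectively. Put
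$$E(X)=\prod_{(\alpha,a),\,(\beta,b)}\ \prod_{j=0}^{\min(a,b)-1}(1-v^j\alpha\overline{\beta}X).$$
The degree of a rational function is the degree of its numerator minus that of its denominator.

\subsection{Poles of the kernels}

\begin{prop}\label{P:poles}
{\rm (i)} For all contents $\mu,\nu$ and all $\ell,\ell'$, the product $E(X)J_{\mu,\nu}(\ell,\ell';X)$ is a polynomial.

{\rm (ii)} There are $\mu,\nu,\ell,\ell'$ with $J_{\mu,\nu}(\ell,\ell';X)=E(X)^{-1}$.
\end{prop}
\begin{proof}
Evaluate $\Delta_\mu\Delta'_\nu C_{\mu,\nu}(Xz,z')$ at a pair of formal shuffles. The result is zero unless the members of each string lie in distinct blocks. In that case a string $(\alpha,a)$ occupies blocks $c_0<\dots<c_{a-1}$, and a string $(\overline{\beta},b)$ occupies blocks $c'_0>\dots>c'_{b-1}$. With $X_1=\alpha\overline{\beta}X$, this pair of strings contributes to $C_{\mu,\nu}$ the factor
\begin{equation}\label{pair}
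\prod_{c_i<c'_j}(1-v^{i+j+1}X_1)\Big/\prod_{c_i\le c'_j}(1-v^{i+j}X_1).
\end{equation}

Fix $e\ge0$. Let $S$ be the set of $i\in\{0,\dots,e\}$ such that $(i,e-i)$ occurs in the denominator. Choose $i_0\in\{0,\dots,e\}$, outside $S$ if possible. For $i\in S$ with $i<i_0$, the pair $(i,e-i-1)$ occurs in the numerator. For $i\in S$ with $i>i_0$, the pair $(i-1,e-i)$ does. These pairs are distinct. So after cancellation $1-v^eX_1$ occurs at most once in the denominator. It occurs only if $S=\{0,\dots,e\}$, which forces $e<\min(a,b)$.

Thus, with indeterminate heads, the coefficients of all large powers of $X$ in the series $E(X)\Delta_\mu\Delta'_\nu C_{\mu,\nu}(Xz,z')$ vanish at all pairs of formal shuffles. Lemma \ref{L:shuffle}(i) gives (i).

For (ii), place $v^i\alpha$ in the block $Z_i$ and $v^j\overline{\beta}$ in the block $Z'_{b-1-j}$, for every string. This is possible by Corollary \ref{C:gen}, and it determines $\mu$ and $\nu$. Order each block by weakly increasing absolute value. We obtain a pair of shuffles at which $\Delta_\mu\Delta'_\nu\ne0$. Now $c_i=c'_j$ for exactly $\min(a,b)$ pairs $(i,j)$, so (\ref{pair}) has degree $-\min(a,b)$. By the bound on its denominator, it equals $\prod_{e<\min(a,b)}(1-v^eX_1)^{-1}$. By Lemma \ref{L:shuffle}(ii), we may take for $\ell$ and $\ell'$ suitable multiples of the evaluations at these shuffles.
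\end{proof}

\subsection{Changing the contents}
The contents in Proposition \ref{P:poles}(ii) need not satisfy $\nu-\mu=d^0$, so they need not occur in Theorem \ref{T:formula}. We now show that their kernels are generated by the ones which do occur.

Put $\Phi_{\mu,\nu}=\Delta_\mu\Delta'_\nu C_{\mu,\nu}$. Let $\mathcal{R}$ be the ring of Laurent polynomials in $z$ and $z'$ with $H(z,z')$ inverted. Call a subspace of $\mathcal{R}$ \emph{stable} if it is preserved by multiplication by Laurent polynomials and by the operators $\sT_i$ in both sets of variables. By (\ref{anti}) it is then preserved by all $A_Z$. Call $d\in\Z^m$ \emph{balanced} if its entries differ by at most $1$. For example, the content of a set of consecutive integers is balanced.

\begin{prop}\label{P:gen}
Let $r,R\ge0$ be arbitrary, and let $d$ be balanced with sum $R-r$. If a stable subspace contains $\Phi_{\mu,\nu}$ whenever $\nu-\mu=d$, then it contains every $\Phi_{\mu,\nu}$.
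\end{prop}
\begin{proof}
A \emph{move} transfers one unit from an entry of a vector in $\Z^m$ to an adjacent, strictly smaller entry. Every vector with sum $R-r$ can be brought to $d$ by moves. To see this, pass to a reachable vector with the least sum of squares. Moves do not increase this sum. So in every vector reachable from there, adjacent entries differ by at most $1$, and a move just exchanges two of them. Hence all permutations of the vector are reachable, and it is balanced.

It therefore suffices to prove the following. Let $h=\nu-\mu$, and let $h'$ arise from $h$ by a move between $c$ and $c+1$. Then $\Phi_{\mu,\nu}$ lies in the stable subspace generated by the kernels with difference $h'$.

We use the identity
\begin{equation}\label{sym}
A_Z\big(\Delta(Z\smallsetminus z_*)\,\phi(z_*)\big)=\kappa\,\Delta(Z)\sum_{z\in Z}\underset{\zeta=z}{\rm Res}\ \frac{\phi(\zeta)\,d\zeta}{\prod_{z''\in Z}(\zeta-z'')},\qquad\kappa\ne0,
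\end{equation}
where $z_*$ is the first or the last variable of $Z$, and $\phi$ involves no other variable of $Z$. It follows by summing first over $S(Z\smallsetminus z_*)$ and using $\sum_ww(\Delta/\delta)=\sum_wv^{l(w)}$, see \cite[III.1]{Mac}.

Suppose that $h_{c+1}>h_c$. Put $j=h_{c+1}-h_c-1\ge0$ and
$$\theta=\zeta^j\,\frac{\prod_{z\in Z_{c+1}}(z-v\zeta)\prod_{z'\in Z'_c}(1-\zeta z')}{\prod_{z\in Z_c}(\zeta-z)\prod_{z'\in Z'_{c+1}}(1-v\zeta z')}\,d\zeta.$$
Reassign the last variable $z_*$ of $Z_c$ to block $c+1$, or the last variable $z'_*$ of $Z'_{c+1}$ to block $c$. This gives two kernels with difference $h'$, namely
\begin{align*}
\Phi_1&=\Phi_{\mu,\nu}\cdot\frac{\Delta(Z_c\smallsetminus z_*)}{\Delta(Z_c)}\cdot\prod_{z\in Z_{c+1}}(z-vz_*)\cdot\frac{H(z_*,Z'_c)}{H(vz_*,Z'_{c+1})},\\
\Phi_2&=\Phi_{\mu,\nu}\cdot\frac{\Delta(Z'_{c+1}\smallsetminus z'_*)}{\Delta(Z'_{c+1})}\cdot\prod_{z'\in Z'_c}(z'-vz'_*)\cdot\frac{H(Z_{c+1},z'_*)}{H(vZ_c,z'_*)}.
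\end{align*}
By (\ref{sym}), $A_{Z_c}(z_*^j\Phi_1)$ is a nonzero constant times $\Phi_{\mu,\nu}$ times the sum of the residues of $\theta$ at the points of $Z_c$. Apply (\ref{sym}) to $\Phi_2$ as well, and substitute $z'_*=(v\zeta)^{-1}$. For a suitable $j'\in\Z$, we find that $A_{Z'_{c+1}}(z_*'^{\,j'}\Phi_2)$ is a nonzero constant times $\Phi_{\mu,\nu}$ times the sum of the residues of $\theta$ at the points $(vz')^{-1}$, $z'\in Z'_{c+1}$. If one of the two blocks is empty, the corresponding kernel and residues are both absent.

These are all the finite poles of $\theta$. By the choice of $j$, the function $\theta/d\zeta$ has degree $-1$. So the sum of its finite residues is a nonzero constant times a monomial in $z'$. This is a unit, and the claim follows.

If $h_c>h_{c+1}$, put $j=h_c-h_{c+1}-1$. Reassign the first variable of $Z_{c+1}$ to block $c$, or the first variable of $Z'_c$ to block $c+1$. The same argument applies, with the substitution $z'_*=\zeta^{-1}$ and with
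\[
\theta=\zeta^j\,\frac{\prod_{z\in Z_c}(\zeta-vz)\prod_{z'\in Z'_{c+1}}(1-v\zeta z')}{\prod_{z\in Z_{c+1}}(\zeta-z)\prod_{z'\in Z'_c}(1-\zeta z')}\,d\zeta.\qedhere
\]
\end{proof}

\begin{cor}\label{C:nonzero}
If $\mu$ is balanced, then $\ell(\Delta_\mu)\ne0$ for some $\ell\in M_x$. Some $W\in\cW(\pi)$ has $W(1)\ne0$. If $r<m$, some $W\in\cW(\pi)$ has $W(\s_{e_1})\ne0$. The same statements hold for $\Pi$.
\end{cor}
\begin{proof}
Apply Proposition \ref{P:gen} with $R=0$ to the annihilator of $M_x$. If this space contained $\Delta_\mu$, it would contain $\Delta_{\mu'}$ for every $\mu'$. That contradicts Proposition \ref{P:poles}(ii) at $X=0$.

By (\ref{ell}), some $f\in\cW(x)$ is therefore nonzero on $\omega_\mu$. Let $\lambda=0$, or let $\lambda=e_1$ and $r<m$. Then the content $\mu$ of $k(\lambda)$ is balanced, and $\omega_\mu$ is a rearrangement of $u_{k(\lambda)}$. It is congruent to a multiple of $u_{k(\lambda)}$, by Lemma \ref{L:str}(ii) in the first case and by (\ref{rel}) in the second. Now use (\ref{twist}).
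\end{proof}

\subsection{The degree}

\begin{prop}\label{P:deg}
For $W\in\cW(x)$ and $W'\in\cW(x')$, the degree of $\ZZ(s,W,W')$ in $t$ is at most $-rR$. Equality holds for some $W$ and $W'$.
\end{prop}
\begin{proof}
Let $\nu=\mu+d^0$ and $\mu\cdot\nu=\sum\mu_c\nu_c$. The expansion of $C_{\mu,\nu}(Xz,z')$ at $X=\infty$ begins with $X^{-\mu\cdot\nu}$ times a nonzero constant times a monomial in $z,z'$. So the term $\mu$ in Theorem \ref{T:formula} has degree at most $\|\mu\|-m\,\mu\cdot\nu$. If $\mu$ and $\nu$ are balanced, Corollary \ref{C:nonzero} shows that this degree is attained for suitable $\ell_\mu$ and $\ell'_\nu$.

The indices of $\omega'_\nu$ are those of $\omega_\mu$ together with $-r-1,\dots,-R$. Their sum is $\|\mu\|-R(R+1)/2$. Lower each index of colour $c$ by $m\mu_c$. We obtain the $\nu_c$ largest integers of colour $c$ which are less than $-r$. These are $R$ distinct integers less than $-r$, whence
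$$\|\mu\|-\frac{R(R+1)}{2}-m\,\mu\cdot\nu\le-rR-\frac{R(R+1)}{2}.$$
This is the asserted bound. Equality holds when $\nu$ is the content of $(-r-1,\dots,-r-R)$, that is, when $\mu$ is the content of $(-R-1,\dots,-R-r)$. Both are balanced. Taking all other $\ell_{\mu'}$ to be zero, we obtain an integral of degree $-rR$.
\end{proof}

\subsection{Summary}
Let $\cE(X)$ be the least common multiple of the polynomials $E(\zeta X)$ with $\zeta^{n_0/m}=1$, normalized by $\cE(0)=1$. It depends only on $\pi$ and $\Pi$. Put
$$D=m\deg\cE-rR.$$
If $n_0=m$, then $\cE=E$. Since $rR=\sum ab$, in this case
\begin{equation}\label{D}
D=\sum_{(\alpha,a),\,(\beta,b)}\min(a,b)\cdot\big(m-\max(a,b)\big).
\end{equation}

\begin{thm}\label{T:main}
Let $\p,\bq,n$ and $1\le r\le R$ be arbitrary, with $F$ as in \S\ref{S:cov}. Let $\pi$ and $\Pi$ be irreducible generic unramified genuine representations of $\wt{\GL}_r$ and $\wt{\GL}_R$. For $W\in\cW(\pi)$ and $W'\in\cW(\Pi)$, write
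$$\ZZ(s,W,W')=\frac{P_{W,W'}(q^{-s})}{\cE(q^{-ms})}.$$
\begin{enumerate}
\item[(i)] Each $P_{W,W'}$ is a polynomial of degree at most $D$, with constant term $W(1)\overline{W'(1)}$.
\item[(ii)] Some $P_{W,W'}$ has degree exactly $D$.
\item[(iii)] The polynomials $P_{W,W'}(\zeta t)$, for all $W,W'$ and all $\zeta$ with $\zeta^{n_0}=1$, have no common zero in $\C$. In particular, $\cE(t^m)$ is the least polynomial in $t^{n_0}$ which is a common denominator of the integrals.
\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{twist}), $W$ and $W'$ are sums of elements of spaces $\cW(\zeta x)$ and $\cW(\zeta'x')$. So (i) follows from Theorem \ref{T:formula}, Propositions \ref{P:poles}(i) and \ref{P:deg}, and (\ref{sum}).

Twisting $W$ or $W'$ multiplies $t$ by a root of unity. So (\ref{twist}) also shows that every integral for $\cW(x)\times\cW(x')$ is a linear combination of the functions $P_{W,W'}(\zeta t)/\cE(t^m)$. Hence Proposition \ref{P:deg} gives (ii).

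Let $\mathcal{I}$ be the $\C[t^{\pm1}]$-module generated by these functions. Let $\mathcal{N}$ be the set of $\Phi\in\mathcal{R}$ such that
$$(\ell\otimes\ell')\big(\Phi(t^mz,z')\big)\in\mathcal{I}\quad\text{for all }\ell\in M_x,\ \ell'\in M_{\overline{x'}}.$$
It is a stable subspace. For $\Phi=\Phi_{\mu,\nu}$, the displayed expression is a power of $t$ times $J_{\mu,\nu}(\ell,\ell';t^m)$. The families in (\ref{ell}) are arbitrary, so Theorem \ref{T:formula} shows that $\mathcal{N}$ contains every $\Phi_{\mu,\mu+d^0}$. By Proposition \ref{P:gen} it contains every $\Phi_{\mu,\nu}$.

Proposition \ref{P:poles}(ii) now gives $E(t^m)^{-1}\in\mathcal{I}$. Since $\mathcal{I}$ is invariant under $t\mapsto\zeta t$ for $\zeta^{n_0}=1$, it contains $\cE(t^m)^{-1}$. So the polynomials in (iii) have no common zero in $\C^\times$. By Corollary \ref{C:nonzero} they do not all vanish at $t=0$.
\end{proof}

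\section{The Bump-Hoffstein identity}

\subsection{A criterion}
We say that a representation is of \emph{Suzuki type} if all its strings have length $m$.

\begin{thm}\label{T:crit}
In the setting of Theorem \ref{T:main}, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a power series $\Lambda$ in $q^{-n_0s}$ such that (\ref{BH}) holds for all $W\in\cW(\pi)$ and $W'\in\cW(\Pi)$.
\item[(b)] $D=0$.
\end{enumerate}
In that case $\Lambda(s)=\cE(q^{-ms})^{-1}$. If $n_0=m$, these conditions hold if and only if $\pi$ or $\Pi$ is of Suzuki type.
\end{thm}
\begin{proof}
If $D=0$, apply Theorem \ref{T:main}(i). Conversely, (a) says that $P_{W,W'}=P\cdot W(1)\overline{W'(1)}$ for a single polynomial $P$ in $t^{n_0}$. By Theorem \ref{T:main}(iii), $P$ has no zero and is therefore constant. By (ii), $D=0$. The last assertion follows from (\ref{D}), whose terms are nonnegative by Corollary \ref{C:gen}.
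\end{proof}

\begin{cor}
Let $(\wt{\GL}_r,\wt{\GL}_R)$ be a fundamental pair. Let $\pi$ be generic and unramified with parameter $x$. Let $\Theta$ be the theta representation of $\wt{\GL}_R$ whose parameter consists of the numbers $q^{-(\frac{R+1}{2}+\nu_R-i)}$, $1\le i\le R$. Then for all $W\in\cW(\pi)$ and $W'\in\cW(\Theta)$,
$$\ZZ(s,W,W')=\prod_{i=1}^r\Big(1-x_i\,q^{-(ms-\frac{R-1}{2}+\overline{\nu_R})}\Big)^{-1}\cdot W(1)\cdot\overline{W'(1)}.$$
Thus \cite[Conjecture 3.12]{Ga} holds, and its hypothesis $n|\p m$ can be dropped.
\end{cor}
\begin{proof}
Here $R=m=n_0$, and $\Theta$ has one string, of length $m$ and with head $q^{\frac{R-1}{2}-\nu_R}$.
\end{proof}

\subsection{The necessity of a fundamental pair}
In the next theorem nothing is assumed about the shape of $\Lambda$.

\begin{thm}
Let $r<R$, and let $\Theta$ be a generic theta representation of $\wt{\GL}_R$. The following are equivalent.
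\begin{enumerate}
\item[(a)] For every irreducible generic unramified $\pi$ of $\wt{\GL}_r$, there is a function $\Lambda(s)$ such that (\ref{BH}) holds for all $W\in\cW(\pi)$ and $W'\in\cW(\Theta)$.
\item[(b)] The pair $(\wt{\GL}_r,\wt{\GL}_R)$ is fundamental.
\end{enumerate}
\end{thm}
\begin{proof}
We have seen that (b) implies (a). Assume (a). By Corollary \ref{C:gen} we have $R\le m$.

We first show that $n_0=m$. By Corollary \ref{C:nonzero}, choose $W'=W_{\xi'}\in\cW(\Theta)$ with $W'(1)\ne0$. Let $\beta$ be the head of the parameter of $\xi'$. On $\wt{\GL}_r$, the Laurent polynomial $\xi\mapsto W_\xi(1)$ is nonzero. Indeed, if $\mu$ is the content of $k(0)$, then $\omega_\mu$ is congruent to a multiple of $u_{k(0)}$, and $\bW(\omega_\mu)\ne0$ by Proposition \ref{P:str}(iii).

So we can choose a unitary $\chi$ such that $W_\xi(1)\ne0$ for all extensions $\xi$ of $\chi$, and such that no $x_i/x_j$ with $i\ne j$ is a root of unity. Let $\pi\subseteq I(\chi)$ be the unramified constituent. Apply (\ref{BH}) to each $W_\xi$. By Theorem \ref{T:formula} and Proposition \ref{P:poles}(i),
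$$\Lambda\cdot\prod_i(1-\zeta x_i\overline{\beta}t^m)$$
is a polynomial for every $\zeta$ with $\zeta^{n_0/m}=1$. If $n_0>m$, two of these products are coprime, so $\Lambda$ is a polynomial with constant term $1$. This contradicts Proposition \ref{P:deg}.

Now suppose that $R<m$. By Corollary \ref{C:nonzero}, there are $W$ and $W'$ which are both nonzero at $\s_{e_1}$. The spaces $\cW(\pi)$ and $\cW(\Theta)$ consist of the forms $\mathbf{c}\circ\bW$, where $\mathbf{c}$ is any function on the lattice which transforms under $Y_{Q,n}$ by the inducing character. Moreover $\bW$ preserves the orbits on indices of the group generated by $Y_{Q,n}$ and the permutations. So we may restrict $\mathbf{c}$ to the orbit of $k(e_1)$ without changing the value at $\s_{e_1}$.

After this restriction the coefficient of $t$ in (\ref{sum}) is still nonzero, so (\ref{BH}) forces $W(1)\overline{W'(1)}\ne0$. Hence $k(0)$ and $k(e_1)$ lie in the same orbit, in both ranks $N=r$ and $N=R$.

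The coordinates of an element of $Y_{Q,n}$ are all congruent modulo $m$, and $mY\subseteq Y_{Q,n}$. So modulo $m$ the set $\{0,-2,\dots,-N\}$ is the translate of $\{-1,\dots,-N\}$ by some $j$ with $(j,\dots,j)\in Y_{Q,n}$. For $N<m$ this can happen only if $N=1$ and $j\equiv1\pmod m$, or if $N=m-1$ and $j\equiv-1\pmod m$. Therefore $r=1$ and $R=m-1$, and $n$ divides both $Q+\bq$ and $Q+(m-1)\bq$. Since $n|m\bq$, we get $n|2Q$, that is, $m\le2$. This contradicts $1\le r<R<m$.
\end{proof}

\section{Some remarks}

\subsection{Two extreme cases}
Assume that $n_0=m$. If all strings have length $1$, then $E(X)=\prod_{i,j}(1-x_i\overline{x'_j}X)$ and $D=(m-1)rR$. For $m=1$ this is the classical unramified computation.

If $\pi$ and $\Pi$ are both theta representations, with $r\le R\le m$, then
$$E(X)=\prod_{j=0}^{r-1}(1-v^j\alpha\overline{\beta}X),\qquad D=r(m-R).$$
For $(r,R,m)=(1,2,3)$ we get one Euler factor and a numerator of degree $1$. This agrees with the example computed in \cite[\S 6.2]{Ga}.

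\subsection{The identity in rank two}
The first terms of Proposition \ref{P:cauchy} show the role of the numerator in (\ref{kernel}). Take $m=2$, $\mu=\nu=(1,1)$ and $j=0$, and write $g=g(1)$. Then
$$C_{\mu,\mu}=\frac{1-vz_1z'_1}{(1-z_1z'_1)(1-z_1z'_2)(1-z_2z'_1)}.$$
The lowest term of $g^{-1}C_{\mu,\mu}\cdot u_0u_1\otimes u'_1u'_0$ is congruent to $u_1u_0\otimes u'_1u'_0$. The next term is
$$g^{-1}\big(u_2u_1\otimes u'_1u'_2+u_0u_3\otimes u'_3u'_0+(1-v)\,u_2u_1\otimes u'_3u'_0\big).$$
Since $u_0u_3\equiv g\,u_3u_0-(1-v)u_2u_1$, the mixed terms cancel. What remains is $u_2u_1\otimes u'_2u'_1+u_3u_0\otimes u'_3u'_0$, as the proposition asserts.

\begin{thebibliography}{BBBG2}

\bibitem[BBBG1]{BBBG1} B. Brubaker, V. Buciumas, D. Bump and H. P. A. Gustafsson, \emph{Vertex operators, solvable lattice models and metaplectic Whittaker functions}, Comm. Math. Phys. \textbf{380} (2020), 535--579.

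\bibitem[BBBG2]{BBBG2} B. Brubaker, V. Buciumas, D. Bump and H. P. A. Gustafsson, \emph{Iwahori-metaplectic duality}, arXiv:2112.14670.

\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf{K}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 5--85.

\bibitem[BF]{BF} D. Bump and S. Friedberg, \emph{Metaplectic generating functions and Shimura integrals}, Proc. Sympos. Pure Math. \textbf{66}, Amer. Math. Soc., 1999, 1--17.

\bibitem[BH]{BH} D. Bump and J. Hoffstein, \emph{On Shimura's correspondence}, Duke Math. J. \textbf{55} (1987), 661--691.

\bibitem[Cai]{Cai} Y. Cai, \emph{Unramified Whittaker functions for certain Brylinski-Deligne covering groups}, arXiv:1904.12594.

\bibitem[CG]{CG} G. Chinta and P. E. Gunnells, \emph{Constructing Weyl group multiple Dirichlet series}, J. Amer. Math. Soc. \textbf{23} (2010), 189--215.

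\bibitem[CO]{CO} G. Chinta and O. Offen, \emph{A metaplectic Casselman-Shalika formula for $\GL_r$}, Amer. J. Math. \textbf{135} (2013), 403--441.

\bibitem[Ga]{Ga} F. Gao, \emph{Generalized Bump-Hoffstein conjecture for coverings of the general linear groups}, arXiv:1612.04879.

\bibitem[Gin1]{Gin1} D. Ginzburg, \emph{Generating functions on covering groups}, arXiv:1603.05784.

\bibitem[Gin2]{Gin2} D. Ginzburg, \emph{Tensor product $L$-functions on metaplectic covering groups of $GL_r$}, arXiv:1908.07720.

\bibitem[Ka1]{Ka1} E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: coverings of the symplectic group}, arXiv:1902.00880.

\bibitem[Ka2]{Ka2} E. Kaplan, \emph{Doubling constructions: the complete $L$-function for coverings of the symplectic group}, arXiv:2001.08186.

\bibitem[KMS]{KMS} M. Kashiwara, T. Miwa and E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. (N.S.) \textbf{1} (1995), 787--805.

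\bibitem[KP]{KP} D. A. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 35--142.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mc1]{Mc1} P. J. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, Progr. Math. \textbf{300}, Birkh\"auser, 2012, 299--327.

\bibitem[Mc2]{Mc2} P. J. McNamara, \emph{The metaplectic Casselman-Shalika formula}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2913--2937.

\bibitem[MN]{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, arXiv:q-alg/9610014.

\bibitem[Suz1]{Suz1} T. Suzuki, \emph{Rankin-Selberg convolutions of generalized theta series}, J. Reine Angew. Math. \textbf{414} (1991), 149--205.

\bibitem[Suz2]{Suz2} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. \textbf{120} (1998), 723--755.

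\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}
\end{document}
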